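\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\KK{\mathbb{K}}
\newcommand\OO{\mathbb{O}}
\newcommand\fU{\mathfrak{U}}
\newcommand\Ui{\mathfrak{U}^\imath}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fL{\mathfrak{L}}
\newcommand\m{\mathfrak{m}}
\newcommand\f{\mathbf{f}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\NB{\mathcal{NB}}
\newcommand\bi{\boldsymbol{i}}
\newcommand\bj{\boldsymbol{j}}
\newcommand\bk{\boldsymbol{k}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

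\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hochschild homology of 2-iquantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild homology of the nil-Brauer category and of the
2-iquantum groups of all quasi-split ADE types. It is the modified enveloping
algebra of a twisted current superalgebra. In homological degree zero, we prove
the corresponding theorem in all symmetric Kac--Moody types and determine the
cocenters of the cyclotomic quotients.
\end{abstract}

\maketitle

%=====================
\section{Introduction}
%=====================

The ground field $\kk$ is algebraically closed of characteristic zero, and
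categories and functors are linear over it. The purpose of this article is to
determine the Hochschild homology of the \emph{2-iquantum groups} $\Ui$ of
Brundan, Wang and Webster. The first of these was the nil-Brauer category
\cite{BWWa,BWWb}, which belongs to the symmetric pair
$(\mathfrak{sl}_2,\mathfrak{so}_2)$. The definition for a quasi-split symmetric
pair $(\g,\g^\theta)$ of higher rank was given in \cite{BWWc}.

The Grothendieck ring of $\Ui$ is a quantization of the enveloping algebra of
$\g^\theta$. Hochschild homology retains information about the 2-morphisms as
well. It is again an algebra, and it acts on the Hochschild homology of every
2-representation; for examples of 2-representations, see \cite{BBE,BSW,BSoW}.
The Lie-theoretic object that emerges is much larger than $\g^\theta$. Let
$\Omega=\kk[x]\oplus\kk[x]\,dx$ be the superalgebra of differential forms on the
affine line, and extend $\theta$ to $\g\otimes\Omega$ by $x\mapsto -x$. Our main
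theorem states that, for $\g$ of finite simply-laced type, there is an algebra
isomorphism
\[
\HH_*(\Ui)\;\cong\;\dot U\big((\g\otimes\Omega)^\theta\big),
\]
under which Connes' operator becomes the de Rham differential. In particular, the
trace $\HH_0(\Ui)$ is the modified enveloping algebra of the twisted current
algebra $\g[x]^\theta$. We also prove a version of this last statement for every
symmetric Cartan matrix.

The closest earlier results concern the trace of the Khovanov--Lauda--Rouquier
2-category $\fU$, which is the 2-iquantum group of diagonal type. It was
identified with a current algebra for $\mathfrak{sl}_2$ in \cite{BHLZ} and in
type ADE by Beliakova, Habiro, Lauda and Webster \cite{BHLW}. These authors, and
independently Shan, Varagnolo and Vasserot \cite{SVV}, also identified the
cocenters of cyclotomic quiver Hecke algebras of type ADE with Weyl modules. We
know of no earlier calculation outside diagonal type, even for the trace of the
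nil-Brauer category.

Our argument compares an upper bound with a lower bound. The upper bound comes
from the basis theorem for $\Ui$; triangular structures were used to bound traces
in \cite{BHLW,BHLZ,EL}. The lower bound comes from the functor from $\Ui$ to a
localization of $\fU$ constructed in \cite{BWWa,BWWc}. We use it to make $\Ui$ act
on cyclotomic quiver Hecke algebras whose dots have been moved away from zero, a
device adapted from \cite[Sec.~5]{BWWa}. The value of this functor on a crossing
is complicated, but it is never needed, because the Hochschild homology turns out
to be generated by dots and bubbles.

The sections have the following contents.
\begin{itemize}
\item Section~\ref{s2} recalls the facts about Hochschild homology and $\Ui$ that
we use.
\item Section~\ref{s3} attaches a current algebra $\fL$ to any symmetric Cartan
matrix. In finite type it is $\g[x]$.
\item Section~\ref{s4} introduces the twisted current algebras and the action of
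$\Ui$ just mentioned.
\item Section~\ref{s5} proves that $\HH_0(\Ui)\cong\dot U(\fL^\theta)$ in all
symmetric types (Theorem~\ref{tracethm}). It also shows that a cyclotomic quotient
of $\Ui$ has the same cocenter as the corresponding cyclotomic quiver Hecke
algebra (Theorem~\ref{cycthm}).
\item Section~\ref{s6} treats all homological degrees in finite type
(Theorem~\ref{hhthm}). Beyond finite type, we do not compute the higher homology,
and some of the relations of $\fL$ are specified only through the cocenters of
quiver Hecke algebras.
\end{itemize}

The theorem also explains two features of the nil-Brauer category $\NB_t$. Its
center is the algebra $\Gamma$ of Schur $Q$-functions, and its parameter $t$ can
only be $0$ or $1$. The trace of $\NB_t$ is the modified enveloping algebra of the
non-negative part of the loop algebra of $\mathfrak{sl}_2$ in its principal
grading. We show in Corollary~\ref{nbcor} that it acts on $\Gamma$ by the twisted
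vertex operator of Lepowsky and Wilson \cite{LW}. The two values of $t$ correspond
to the two choices of sign for this operator.

%=====================
\section{Definition and first properties of the Hochschild homology}\label{s2}
%=====================

For a small category $\mathcal C$, let $\HH_*(\mathcal C)$ be the homology of the
Hochschild complex with $n$-chains
\[
\bigoplus_{P_0,\dots,P_n}\Hom(P_1,P_0)\otimes\Hom(P_2,P_1)\otimes\cdots
\otimes\Hom(P_0,P_n).
\]
Tensor products are over $\kk$ unless indicated otherwise. The space
$\HH_0(\mathcal C)$ is the \emph{trace} or \emph{cocenter} of $\mathcal C$. For a
graded category we allow morphisms of all degrees, so $\HH_*(\mathcal C)$ has an
internal degree as well as a homological one. We use the following standard
facts; see \cite{Lod} and, for the last one, \cite{Kel}.
\begin{itemize}
\item[(H1)] Hochschild homology is functorial, commutes with increasing unions,
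and is unchanged on passing to the additive Karoubi envelope. The shuffle product
is an associative isomorphism
$\HH_*(\mathcal C)\otimes\HH_*(\mathcal D)\to\HH_*(\mathcal C\otimes\mathcal D)$,
and Connes' operator is a derivation for it.
\item[(H2)] If $C$ is a polynomial algebra or a field extension of $\kk$, then
$\HH_*(C)$ is the algebra $\Omega_C$ of differential forms over $\kk$. Connes'
operator is the de Rham differential $d$.
\item[(H3)] If a functor has a finite filtration that splits on each object, then
the map it induces on $\HH_*$ is the sum of the maps induced by the subquotients.
\item[(H4)] For an idempotent $\varepsilon$ in an algebra $A$, there is an exact
sequence
\[
\HH_0(\varepsilon A\varepsilon)\to\HH_0(A)\to\HH_0(A/A\varepsilon A)\to0 .
\]
Call $\varepsilon$ \emph{stratifying} if $A\varepsilon$ is a projective right
$\varepsilon A\varepsilon$-module and multiplication
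$A\varepsilon\otimes_{\varepsilon A\varepsilon}\varepsilon A\to A\varepsilon A$ is
bijective. In that case the sequence extends to a long exact sequence in all
homological degrees.
\end{itemize}
By (H1), horizontal composition makes the direct sum of the Hochschild homologies
of the morphism categories of a 2-category into a locally unital algebra. This is
the \emph{Hochschild homology of the 2-category}. It acts on the Hochschild
homology of any 2-representation.

Fix a symmetric generalized Cartan matrix $(a_{ij})_{i,j\in I}$ with $I$ finite,
and an involution $\tau$ of $I$ preserving it. Choose a weight lattice $X$ with
linearly independent simple roots $\alpha_i$ and linearly independent simple
coroots $h_i$, together with a compatible involution $\tau$ of $X$. Put
$X^\imath:=X/(1+\tau)X$. Every $\kappa\in X^\imath$ has lifts $\lambda\in X$ for
which all $h_i(\lambda)$ are as large as we please, since we may add multiples of
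$\nu+\tau\nu$ for a strictly dominant $\nu$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the
derived Kac--Moody algebra, with involution
\[
\theta(e_i)=f_{\tau i},\qquad\theta(f_i)=e_{\tau i},\qquad\theta(h_i)=-h_{\tau i}.
\]

All diagrammatic algebras and 2-categories are taken with \emph{geometric
parameters}: for $i\neq j$, the polynomial $Q_{ij}(x,y)$ is a non-zero multiple of
$(x-y)^{-a_{ij}}$. Let $R_n$ be the quiver Hecke algebra on $n$ strings
\cite{KL,Rou}. It is generated by idempotents $1_{\bi}$ for $\bi\in I^n$, dots
$x_1,\dots,x_n$ of degree $2$, and crossings. Rescaling the crossings shows that,
up to isomorphisms fixing idempotents and dots, $R_n$ does not depend on the
scalars in the $Q_{ij}$ or on the sign convention in the nil-Hecke relation.

The 2-iquantum group $\Ui$ of \cite{BWWc} has objects $\kappa\in X^\imath$ and
generating 1-morphisms $B_i1_\kappa:\kappa\to\kappa-\alpha_i$. Its 2-morphisms are
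generated by dots, crossings, cups, caps and bubbles. Everything we need to know
about it is contained in Theorems~\ref{basis} and~\ref{xi}.

Let $\cA_\kappa$ be the direct sum of the morphism categories of $\Ui$ with source
$\kappa$. Its objects are the words in the $B_i$. Let $A$ be its path algebra, and
let $\varepsilon_n\in A$ be the sum of the identity morphisms of the words of length
$n$. Write $A_{\geq n}$ for the quotient of $A$ by the ideal generated by
$\varepsilon_0,\dots,\varepsilon_{n-1}$. The non-degeneracy theorem of \cite{BWWc},
and the graded triangular basis constructed there, give the following. For the
nil-Brauer category, the underlying basis theorem is \cite[Th.~5.1]{BWWa}.

\begin{theorem}[Brundan--Wang--Webster]\label{basis}
Let $\kappa\in X^\imath$.
\begin{enumerate}
\item The commutative algebra $\Gamma^\imath:=\End_{\Ui}(1_\kappa)$ is generated by
elements $h^\imath_{i,r}$ $(i\in I,\ r\geq1)$ of degree $2r$, subject only to
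$h^\imath_{\tau i,r}=-(-1)^rh^\imath_{i,r}$.
\item There is an isomorphism
$\varepsilon_nA_{\geq n}\varepsilon_n\cong R_n\otimes\Gamma^\imath$ matching
idempotents, dots, and bubbles in the rightmost region.
\item The idempotent $\varepsilon_n$ is stratifying in $A_{\geq n}$.
\end{enumerate}
\end{theorem}

The $h^\imath_{i,r}$ are multiples of the coefficients of the logarithms of the
bubble generating functions. Their normalization is fixed in Theorem~\ref{xi}.

Let $\sigma$ be the automorphism $x\mapsto-x$ of $\Omega=\Omega_{\kk[x]}$, and let
$\Omega_+:=x\kk[x]\oplus\kk[x]\,dx$. Both $x$ and $dx$ have internal degree $2$.
Sending $x$ to the dot defines a homomorphism $\kk[x]\to\End(B_i1_\kappa)$. By (H2),
this gives classes
\[
\mathsf b_i(\omega)1_\kappa\in\HH_*(\Ui)\qquad(\omega\in\Omega).
\]
We also define classes $\mathsf h_i(\omega)1_\kappa$, linear in $\omega\in\Omega_+$,
in the image of $\Omega_{\Gamma^\imath}$:
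\[
\mathsf h_i(x^r):=h^\imath_{i,r},\qquad\mathsf h_i(d(x^r)):=dh^\imath_{i,r}
\qquad(r\geq1).
\]
Finally, let $H^{\leq n}_*\subseteq\HH_*(\Ui)1_\kappa=\HH_*(\cA_\kappa)$ be the image
of the Hochschild homology of the full subcategory of words of length at most $n$.
These subspaces exhaust $\HH_*(\cA_\kappa)$.

\begin{lemma}\label{upper}
The following hold for all $n\geq0$.
\begin{enumerate}
\item There is a surjection
$\HH_0(R_n)\otimes\Gamma^\imath\to H_0^{\leq n}/H_0^{\leq n-1}$. It sends
$x_1^{r_1}\cdots x_n^{r_n}1_{\bi}\otimes p$ to
$\mathsf b_{i_1}(x^{r_1})\cdots\mathsf b_{i_n}(x^{r_n})\,p\,1_\kappa$.
\item In each bidegree,
$\dim H_*^{\leq n}\leq\sum_{m=0}^n\dim\big(\HH_*(R_m)\otimes\Omega_{\Gamma^\imath}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $A$ by its truncation at $\varepsilon_0+\cdots+\varepsilon_n$. Parts (2) and
(3) of Theorem~\ref{basis} remain true for lengths $m\leq n$. Part (1) of the lemma
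is now (H4) for the idempotent $\varepsilon_0+\cdots+\varepsilon_{n-1}$. For part (2),
use the exact sequences
\[
\HH_*(R_m\otimes\Gamma^\imath)\to\HH_*(A_{\geq m})\to\HH_*(A_{\geq m+1})
\qquad(0\leq m\leq n),
\]
in which $A_{\geq n+1}=0$, together with (H1) and (H2).
\end{proof}

%=====================
\section{Relations in the trace of the 2-category
\texorpdfstring{$\fU$}{U}}\label{s3}
%=====================

Horizontal concatenation makes $\f:=\bigoplus_{n\geq0}\HH_0(R_n)$ into an algebra.
Let $f_i(x^r)\in\f$ be the class of $r$ dots on a string of color $i$. In finite
type, the next two lemmas are known from \cite{BHLW,SVV}. The filtration in the
first proof is the one familiar from the construction of crystal operators on
simple modules; compare \cite{KL}.

\begin{lemma}\label{generation}
The algebra $\f$ is generated by the elements $f_i(x^r)$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\HH_0(R_n)$ is spanned by \emph{polynomial
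classes}, meaning classes of elements $x_1^{r_1}\cdots x_n^{r_n}1_{\bi}$. Let $n\geq1$
and fix $i\in I$. For $m\geq1$, let $\epsilon_m$ be the sum of the $1_{\bi}$ over the
words beginning with $i^m$. Let $T_m$ be the image of $\epsilon_mR_n\epsilon_m$ in
$\HH_0(R_n)$. This is also the image of the ideal $R_n\epsilon_mR_n$.

The algebra $\epsilon_mR_n\epsilon_m$ contains $N_m\otimes R_{n-m}$, where $N_m$ is
the nil-Hecke algebra. By the basis theorem for $R_n$, it is generated as a
bimodule over this subalgebra by crossing diagrams for the minimal
$(S_m\times S_{n-m})$-double coset representatives. A non-identity representative
exchanges the last $k\geq1$ strings of the first block with the first $k$ strings of
the second. All of these strings must have color $i$, so the diagram lies in
$R_n\epsilon_{m+1}R_n$. Hence $T_m$ is the sum of $T_{m+1}$ and the image of
$\HH_0(N_m)\otimes\HH_0(R_{n-m})$.

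Now $N_m$ is an algebra of $m!\times m!$ matrices over the symmetric polynomials. As
$m!$ is invertible, its cocenter is spanned by classes of symmetric polynomials.
Using the induction hypothesis for $R_{n-m}$ and descending from $T_{n+1}=0$, we see
that $T_1$ lies in the span of the polynomial classes. Finally, $\HH_0(R_n)$ is the
sum of the spaces $T_1$ for the various $i$.
\end{proof}

\begin{lemma}\label{enveloping}
Let $\mathfrak l\subseteq\f$ be the Lie subalgebra generated by the $f_i(x^r)$. Then
$\f=U(\mathfrak l)$.
\end{lemma}

\begin{proof}
Restriction from $R_{m+n}$ to $R_m\otimes R_n$ preserves finitely generated
projective modules \cite{KL}. It therefore induces a linear map
$\Delta:\f\to\f\otimes\f$. Filter the restriction of $R_{m+n}1_{\bi}$ by the lengths
of minimal coset representatives. The subquotients are the modules
$R_m1_{\bj}\boxtimes R_n1_{\bk}$, one for each way of writing $\bi$ as a shuffle of
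$\bj$ and $\bk$. Right multiplication by a dot preserves this filtration, and it
induces the corresponding dot on each subquotient. So (H3) gives
\[
\Delta\big(f_{i_1}(x^{r_1})\cdots f_{i_l}(x^{r_l})\big)
=\prod_{k=1}^l\big(f_{i_k}(x^{r_k})\otimes1+1\otimes f_{i_k}(x^{r_k})\big).
\]
By Lemma~\ref{generation}, $\f$ is a bialgebra and $U(\mathfrak l)\to\f$ is a
surjective map of connected graded bialgebras. A non-zero element of its kernel
with the least number of strings would be primitive. It would then belong to
$\mathfrak l$, on which the map is injective. So the kernel is zero.
\end{proof}

\begin{definition}\label{Ldef}
The \emph{current algebra} $\fL$ is the Lie algebra with generators $e_i(\omega)$,
$f_i(\omega)$ and $h_i(\omega)$, linear in $\omega\in\kk[x]$, subject to
\begin{equation}\label{rels}
\begin{aligned}
{}[h_i(\omega),h_j(\eta)]&=0,&
[e_i(\omega),f_j(\eta)]&=\delta_{ij}h_i(\omega\eta),\\
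[h_i(\omega),e_j(\eta)]&=a_{ij}e_j(\omega\eta),\qquad&
[h_i(\omega),f_j(\eta)]&=-a_{ij}f_j(\omega\eta).
\end{aligned}
\end{equation}
In addition, every relation between the generators of $\mathfrak l$ is imposed on
the $f_i(\omega)$ and also on the $e_i(\omega)$.
\end{definition}

This Lie algebra is graded by the root lattice and by internal degree. By
\eqref{rels}, it is the direct sum $\fL^-\oplus\fL^0\oplus\fL^+$ of the subalgebras
generated by the $f$'s, the $h$'s and the $e$'s.

Let $\lambda\in X$ be dominant. Take variables $z_a$ indexed by a set
$Z=\bigsqcup_iZ_i$ with $|Z_i|=h_i(\lambda)$. Let $C_\lambda$ be the algebra of
polynomials in the $z_a$ that are symmetric in each $Z_i$, and put
$m_i(u):=\prod_{a\in Z_i}(u-z_a)$. The \emph{cyclotomic quiver Hecke algebra}
$R_n^\lambda$ is the quotient of $R_n\otimes C_\lambda$ by the ideal generated by the
elements $m_{i_n}(x_n)1_{\bi}$. Set
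\[
W(\lambda):=\bigoplus_{n\geq0}\HH_0(R^\lambda_n).
\]
We call $n$ the \emph{depth}, and write $v_\lambda$ for the class of
$1\in R_0^\lambda$.

We recall some facts from \cite{KK,Web,SVV}. Each $R_n^\lambda$ is a finitely
generated $C_\lambda$-module. For a commutative $C_\lambda$-algebra $D$, let
$\cP^\lambda_D$ be the direct sum over $n$ of the categories of finitely generated
projective $R_n^\lambda\otimes_{C_\lambda}D$-modules. The 2-category $\fU$ acts on
$\cP^\lambda_D$, with $F_i$ given by induction and $E_i$ by restriction. The
logarithms of its bubble generating functions have coefficients which, suitably
normalized, are elements $h_{i,r}$ acting on $R^\lambda_n1_{\bj}$ as
\begin{equation}\label{powersum}
\sum_{a\in Z_i}z_a^r-\sum_{k=1}^na_{ij_k}x_k^r .
\end{equation}
For $r=0$, this formula is the value of $h_i$ on the weight. The classes of $r$ dots
on $E_i$, of $r$ dots on $F_i$, and of $h_{i,r}$ define operators $e_i(x^r)$,
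$f_i(x^r)$ and $h_i(x^r)$ on $W(\lambda)$. These satisfy \eqref{rels}; see
\cite{SVV}, and also \cite{BHLW}.

The remaining relations of $\fL$ hold too, because the algebras $R_n$ act on
products of the $F_i$ and on products of the $E_i$. Thus $W(\lambda)$ is an
$\fL$-module.

Let $\m$ be the maximal ideal of $C_\lambda$ at which every $z_a$ equals $1$, and let
$O_\lambda$ be the localization at $\m$.

\begin{lemma}\label{shift}
The natural map
$W(\lambda)\to W(\lambda)\otimes_{C_\lambda}O_\lambda=\HH_0(\cP^\lambda_{O_\lambda})$
is injective. Also, for any word in the $E_i$ and $F_i$, the sum of any two dots acts
invertibly on $\cP^\lambda_{O_\lambda}$.
\end{lemma}

\begin{proof}
Each $Q_{ij}$ is a function of $x-y$. So $R_n^\lambda$ has a second grading, in which
the elements $x_k-1$ and $z_a-1$ take the places of $x_k$ and $z_a$. For this
grading, $\m$ is the ideal of elements of positive degree. An element with non-zero
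constant term acts injectively on any graded module, which proves the first claim.

The algebra $R^\lambda_n/\m R_n^\lambda$ is finite-dimensional and graded, so each
$x_k-1$ is nilpotent in it. Modulo $\m$, every dot on $E_i$ or $F_i$ is therefore
unipotent. Dots on different strings commute, so a sum of two dots is $2$ plus a
nilpotent. Nakayama's lemma gives the second claim.
\end{proof}

\begin{lemma}\label{large}
For $\kappa\in X^\imath$, the map
\[
\f\otimes\kk[h_{i,r}\mid i\in I,\ r\geq1]\to\prod_\lambda W(\lambda),\qquad
y\otimes p\mapsto(ypv_\lambda)_\lambda ,
\]
is injective, where $\lambda$ runs over the dominant lifts of $\kappa$.
\end{lemma}

\begin{proof}
The map respects depth and internal degree. Fix $n$, and choose $c\geq0$ so that $R_n$
vanishes in degrees below $-c$. Put $l:=\min_ih_i(\lambda)$. The cyclotomic ideal
lies in degrees at least $2l-2c$. Hence
$\HH_0(R_n)\otimes C_\lambda\to\HH_0(R_n^\lambda)$ is bijective in smaller degrees.
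The power sums $\sum_{a\in Z_i}z_a^r$ with $1\leq r\leq l$ are algebraically
independent. The lemma follows on letting $l$ grow.
\end{proof}

\begin{corollary}\label{triangular}
We have $U(\fL^-)=\f$ and $\fL^0=\h\otimes\kk[x]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{large}, the surjection $\mathfrak l\to\fL^-$ is injective, and the
$h_i(x^r)$ with $r\geq1$ are linearly independent. So are the $h_i(1)$, since they
act on $v_\lambda$ as $h_i(\lambda)$. Now apply Lemma~\ref{enveloping}.
\end{proof}

\begin{remark}\label{ADE}
In finite type, the trace of $\fU$ is the modified enveloping algebra of $\g[x]$
\cite{BHLW}. Since $\f$ embeds into this trace by Lemma~\ref{large}, we get that
$\fL=\g[x]$. In this case $W(\lambda)$ is the global Weyl module of highest weight
$\lambda$, which is free of finite rank over $C_\lambda$ \cite{BHLW,SVV}.
\end{remark}

%=====================
\section{Twisted current algebras and the localization functor}\label{s4}
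%=====================

We handle two situations together. Either $\fa=\fL$ and forms $\omega$ are taken from
$\kk[x]$, or $\g$ has finite type, $\fa=\g\otimes\Omega$, and forms are taken from
$\Omega$. In the second situation $\fa$ is a Lie superalgebra, and $y(\omega)$ means
$y\otimes\omega$. Enveloping and symmetric algebras are understood in the super
sense. In both situations $\fa=\fa^-\oplus\h\oplus\fa^0_+\oplus\fa^+$, where $\fa^0_+$
is spanned by the $h_i(\omega)$ with $\omega\in\Omega_+$.

There is an involution $\theta$ of $\fa$ with
\[
\theta f_i(\omega)=e_{\tau i}(\sigma\omega),\qquad
\theta h_i(\omega)=-h_{\tau i}(\sigma\omega).
\]
For $\fL$, it is well defined because the ideal of relations of $\mathfrak l$ is
graded and is stable under relabeling by $\tau$. The fixed subalgebra $\fa^\theta$ is
graded by $X^\imath$ and contains the elements
\[
b_i(\omega):=f_i(\omega)+e_{\tau i}(\sigma\omega),\qquad
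h_i^\imath(\omega):=h_i(\omega)-h_{\tau i}(\sigma\omega).
\]

\begin{definition}
The \emph{modified enveloping algebra} is
$\dot U(\fa^\theta):=\bigoplus_{\kappa\in X^\imath}U(\fa^\theta)1_\kappa$, where
\[
U(\fa^\theta)1_\kappa:=U(\fa^\theta)\Big/\sum_{h\in\h^\theta}U(\fa^\theta)(h-h(\kappa)).
\]
For $u'$ of weight $\nu\in X^\imath$, the product is
$(u1_\kappa)(u'1_{\kappa'})=\delta_{\kappa,\kappa'+\nu}\,uu'1_{\kappa'}$.
\end{definition}

Let $S:=\Sym((\fa_+^0)^\theta)$. By Theorem~\ref{basis}(1), the assignment
$h_i^\imath(\omega)\mapsto\mathsf h_i(\omega)$ identifies $S$ with $\Gamma^\imath$ in
the first situation, and with $\Omega_{\Gamma^\imath}$ in the second. Let
$U^{\leq n}\subseteq U(\fa^\theta)1_\kappa$ be the span of the \emph{monomials}
\[
b_{i_1}(\omega_1)\cdots b_{i_m}(\omega_m)\,p\,1_\kappa\qquad(m\leq n,\ p\in S).
\]
Grade $\fa$ by \emph{depth}, so that the $f$'s, $h$'s and $e$'s have depths $1$, $0$
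and $-1$. Write $U(\fa^-)_n$ for the component of depth $n$.

\begin{lemma}\label{pbw}
The spaces $U^{\leq n}$ exhaust $U(\fa^\theta)1_\kappa$. Replacing each $b_i(\omega)$
by $f_i(\omega)$ in the monomials of length $n$ defines an isomorphism
$U^{\leq n}/U^{\leq n-1}\cong U(\fa^-)_n\otimes S$.
\end{lemma}

\begin{proof}
Put $\mathfrak c:=(\h\oplus\fa^0_+)^\theta$. Each element of $\fa^\theta$ is uniquely of
the form $y+c+\theta y$ with $y\in\fa^-$ and $c\in\mathfrak c$. So the increasing
filtration of $\fa^\theta$ by depth has associated graded $\fa^-\oplus\mathfrak c$, and
$b_i(\omega)$ has symbol $f_i(\omega)$. By the PBW theorem, $U(\fa^\theta)$ has
associated graded $U(\fa^-)\otimes U(\mathfrak c)$. This is free as a right
$U(\h^\theta)$-module, so specializing at $\kappa$ leaves $U(\fa^-)\otimes S$. As the
$f_i(\omega)$ generate $\fa^-$, the resulting filtration is the one given by the
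$U^{\leq n}$.
\end{proof}

\begin{corollary}\label{faithful}
For each dominant lift $\lambda$ of $\kappa$, let $M_\lambda$ be an $\fa$-module graded
by depth, and let $v_\lambda\in M_\lambda$ have depth $0$ and $\h$-weight $\lambda$.
Suppose that acting on these vectors embeds $U(\fa^-)\otimes\Sym(\fa^0_+)$ into
$\prod_\lambda M_\lambda$. Then it also embeds $U(\fa^\theta)1_\kappa$.
\end{corollary}

\begin{proof}
For $u\in U^{\leq n}$, the depth $n$ component of $uv_\lambda$ is obtained by applying
the image of $u$ in $U(\fa^-)_n\otimes S$ to $v_\lambda$.
\end{proof}

The second result that we need about $\Ui$ is the categorical embedding of
\cite[Sec.~4]{BWWc}. For the nil-Brauer category it is \cite[Th.~4.2]{BWWa}, after
replacing the dot used there by its negative.

\begin{theorem}[Brundan--Wang--Webster]\label{xi}
An additive 2-representation of $\fU$ on which all sums of two dots are invertible
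carries an action of $\Ui$, with weights collected according to their images in
$X^\imath$. In this action:
\begin{enumerate}
\item $B_i$ acts as $F_i\oplus E_{\tau i}$;
\item the dot on $B_i$ acts diagonally, as the dot on $F_i$ and as minus the dot on
$E_{\tau i}$;
\item $h^\imath_{i,r}$ acts as $h_{i,r}-(-1)^rh_{\tau i,r}$.
\end{enumerate}
\end{theorem}

Part (3) is the logarithm of the product formula for the image of a bubble
generating function. By Lemma~\ref{shift}, the theorem applies to $\cP^\lambda_D$ for
every commutative $O_\lambda$-algebra $D$. Using (H3), we obtain the following.

\begin{corollary}\label{same}
For polynomials $\omega$, the classes $\mathsf b_i(\omega)$ and $\mathsf h_i(\omega)$
act on $\HH_0(\cP_D^\lambda)=W(\lambda)\otimes_{C_\lambda}D$ as the elements
$b_i(\omega)$ and $h_i^\imath(\omega)$ of $\fL^\theta$.
\end{corollary}

%=====================
\section{The trace theorem}\label{s5}
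%=====================

In this section, the symmetric Cartan matrix is arbitrary.

\begin{theorem}\label{tracethm}
There is an isomorphism of graded algebras
$\dot U(\fL^\theta)\xrightarrow{\sim}\HH_0(\Ui)$ sending $b_i(\omega)1_\kappa$ to
$\mathsf b_i(\omega)1_\kappa$, and $h_i^\imath(x^r)1_\kappa$ to
$\mathsf h_i(x^r)1_\kappa$ for $r\geq1$.
\end{theorem}

\begin{proof}
Let $F$ be the free locally unital algebra on these generators. Consider the two
homomorphisms
\[
\pi:F\to\dot U(\fL^\theta),\qquad\pi':F\to\HH_0(\Ui).
\]
The first is onto by Lemma~\ref{pbw}. The second is onto by Lemmas~\ref{upper}(1)
and~\ref{generation}. It remains to show that their kernels agree.

Fix $\kappa$. Acting on the vectors $v_\lambda$, for all dominant lifts $\lambda$ of
$\kappa$, gives maps
\[
U(\fL^\theta)1_\kappa\xrightarrow{\ \ev\ }
\prod_\lambda W(\lambda)\otimes_{C_\lambda}O_\lambda
\xleftarrow{\ \ev'\ }\HH_0(\Ui)1_\kappa .
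\]
Corollary~\ref{same} says that $\ev\circ\,\pi=\ev'\circ\,\pi'$ on $F1_\kappa$. So it is
enough to prove that $\ev$ and $\ev'$ are injective.

For $\ev$, apply Corollary~\ref{faithful}. Its hypothesis holds by
Lemmas~\ref{shift} and~\ref{large} and Corollary~\ref{triangular}.

For $\ev'$, note that it sends $H_0^{\leq n}$ to elements of depth at most $n$. Compose
the surjection of Lemma~\ref{upper}(1) with the depth $n$ component of $\ev'$:
\[
\HH_0(R_n)\otimes\Gamma^\imath\twoheadrightarrow H_0^{\leq n}/H_0^{\leq n-1}
\to\prod_\lambda\HH_0(R_n^\lambda)\otimes_{C_\lambda}O_\lambda .
\]
The composite sends $y\otimes p$ to $(ypv_\lambda)_\lambda$ when $y$ is a product of the
$f_i(x^r)$, hence for all $y$ by Lemma~\ref{generation}. It is injective by
Lemmas~\ref{shift} and~\ref{large}. The second arrow is therefore injective for every
$n$, and so is $\ev'$.
\end{proof}

Now let $\lambda$ be dominant with image $\kappa\in X^\imath$. The \emph{cyclotomic
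quotient} $\cH^\imath(\lambda)$ is the quotient of $\cA_\kappa\otimes C_\lambda$ by the
smallest ideal that is stable under the left action of $\Ui$ and contains
\[
m_i(\text{dot on }B_i1_\kappa),\qquad
h^\imath_{i,r}-\sum_{a\in Z_i}z_a^r+(-1)^r\sum_{a\in Z_{\tau i}}z_a^r
\qquad(i\in I,\ r\geq1).
\]
For the nil-Brauer category, quotients of this kind are studied in \cite{BBE,BSoW}.
By Theorem~\ref{tracethm}, the cocenter of $\cH^\imath(\lambda)$ is an
$\fL^\theta$-module.

\begin{theorem}\label{cycthm}
There is a $C_\lambda$-linear isomorphism of graded $\fL^\theta$-modules
\[
\HH_0(\cH^\imath(\lambda))\xrightarrow{\sim}W(\lambda)
\]
sending the class of the identity of the empty word to $v_\lambda$.
\end{theorem}

\begin{proof}
Acting on the object $O_\lambda$ of depth zero defines a functor
$\cA_\kappa\otimes C_\lambda\to\cP^\lambda_{O_\lambda}$. Every $E_i$ kills this object.
By Theorem~\ref{xi} and \eqref{powersum}, the functor therefore factors through
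$\cH^\imath(\lambda)$. So we get an $\fL^\theta$-linear map
\[
\phi:\HH_0(\cH^\imath(\lambda))\to W(\lambda)\otimes_{C_\lambda}O_\lambda .
\]
The source is a quotient of $\HH_0(\cA_\kappa)\otimes C_\lambda$, so it is spanned over
$C_\lambda$ by monomials. Corollary~\ref{same} then shows that $\phi$ lands in
$W(\lambda)$ and preserves the internal degree.

Filter the source by lengths of words, and let $G_n$ be the $n$th subquotient. Modulo
morphisms that factor through shorter words, the endomorphism algebra of the words
of length $n$ in $\cH^\imath(\lambda)$ is a quotient of $R_n^\lambda$, by
Theorem~\ref{basis}(2). So (H4) gives a surjection $\HH_0(R_n^\lambda)\to G_n$. Its
composite with the depth $n$ component of $\phi$ is $C_\lambda$-linear and fixes every
polynomial class. By Lemma~\ref{generation}, this composite is the identity. Thus
$\phi$ induces an isomorphism of associated graded spaces, and it is bijective.
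\end{proof}

The cocenter commutes with base change. In view of Remark~\ref{ADE}, we deduce the
following.

\begin{corollary}
In finite type, the cocenter of the specialization of $\cH^\imath(\lambda)$ at any
homomorphism $C_\lambda\to\kk$ is the restriction to $\g[x]^\theta$ of the
corresponding local Weyl module. Its dimension does not depend on the
specialization.
\end{corollary}

%=====================
\section{The Hochschild homology theorem}\label{s6}
%=====================

From now on $\g$ has finite type and $\fa=\g\otimes\Omega$. We give $dx$ homological
degree one.

\begin{theorem}\label{hhthm}
There is an isomorphism of bigraded algebras
\[
\dot U\big((\g\otimes\Omega)^\theta\big)\xrightarrow{\sim}\HH_*(\Ui)
\]
sending $b_i(\omega)1_\kappa$ to $\mathsf b_i(\omega)1_\kappa$ for $\omega\in\Omega$, and
$h_i^\imath(\omega)1_\kappa$ to $\mathsf h_i(\omega)1_\kappa$ for $\omega\in\Omega_+$.
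It takes the derivation induced by $1\otimes d$ to Connes' operator.
\end{theorem}

We have no direct analog of Lemma~\ref{generation} in higher degrees. Generation will
instead come from a dimension count. We first prove the upper bound, then construct
enough modules to show that it is attained.

\begin{lemma}\label{bound}
In each bidegree, $\dim H_*^{\leq n}\leq\dim U^{\leq n}<\infty$.
\end{lemma}

\begin{proof}
We use the affine cell chain of $R_m$ constructed by Kleshchev and Loubert
\cite{KlL}; see also \cite{BKM,Kat}. It is a finite chain of graded ideals, indexed by
the families $(m_\gamma)$ of non-negative integers attached to the positive roots for
which $\sum m_\gamma\gamma$ has height $m$. Modulo the preceding ideal, each ideal is
generated by a homogeneous stratifying idempotent. The corresponding truncated
algebra is
\[
\bigotimes_\gamma\kk[y_1,\dots,y_{m_\gamma}]^{S_{m_\gamma}},\qquad\deg y_k=2 .
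\]
By (H2) and Solomon's theorem \cite{Sol}, the Hochschild homology of
$\kk[y_1,\dots,y_l]^{S_l}$ is the space of $S_l$-invariant forms on affine $l$-space,
which is $\Sym^l(\Omega)$. Repeated use of (H4) now gives
\[
\dim\HH_*(R_m)\leq\sum_{(m_\gamma)}\dim\bigotimes_\gamma\Sym^{m_\gamma}(\Omega)
=\dim U(\n^-\otimes\Omega)_m
\]
in each bidegree. These numbers are finite, and they vanish in negative internal
degree. Combine this with Lemmas~\ref{upper}(2) and~\ref{pbw}.
\end{proof}

Fix a dominant $\lambda$. Let $\KK$ be an algebraic closure of $\kk(z_a\mid a\in Z)$. It
is an $O_\lambda$-algebra, so both $\fU$ and $\Ui$ act on $\cP:=\cP^\lambda_\KK$. The
morphism spaces of $\cP$ are finite-dimensional over $\KK$, but we continue to take
Hochschild homology over $\kk$.

Every eigenvalue of a dot on $\cP$ is one of the $z_a$. Otherwise, choose a joint
generalized eigenspace of the dots in some $R^\lambda_n\otimes_{C_\lambda}\KK$-module
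where another eigenvalue occurs, and take the rightmost string where it does. The
usual intertwiners are invertible between strings with different eigenvalues. So
this string can be moved to the right-hand edge, contradicting the cyclotomic
relation.

We may therefore decompose $E_i=\bigoplus_aE_{i,a}$ and $F_i=\bigoplus_aF_{i,a}$ into
generalized eigenspaces for the dot. Let $e_{i,a}$ and $f_{i,a}$ be the operators
these functors induce on $V_\lambda:=K_0(\cP)\otimes_{\mathbb Z}\kk$. By
\eqref{powersum}, the eigenvalue of $h_{i,r}$ on an indecomposable object $P$ is
$\sum_ac_{i,a}z_a^r$, for integers $c_{i,a}$ independent of $r$. Define $h_{i,a}$ by
$h_{i,a}[P]:=c_{i,a}[P]$.

Let $L$ run over the simple right modules of the algebras
$R:=R_n^\lambda\otimes_{C_\lambda}\KK$. Let $P_L$ be the indecomposable projective with
$L\otimes_RP_L\neq0$. The functor $L\otimes_R-$ takes values in finite-dimensional
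$\KK$-vector spaces, so it induces a map $\tr_L:\HH_*(\cP)\to\Omega_\KK$. Put
\[
\tr:\HH_*(\cP)\to M_\lambda:=V_\lambda\otimes\Omega_\KK,\qquad
\tr(\xi):=\sum_L[P_L]\otimes\tr_L(\xi).
\]
This map is surjective in homological degree zero.

\begin{lemma}\label{eigen}
Let $G$ be a $\KK$-linear endofunctor of $\cP$ that changes depth by a bounded amount.
Suppose that a commutative $\kk$-algebra $C$ acts on $G$, with generalized eigenspaces
$G_\chi$ for $\chi:C\to\KK$. Then the resulting action of $\omega\in\HH_*(C)$ on
$\xi\in\HH_*(\cP)$ satisfies
\[
\tr(\omega\cdot\xi)=\sum_\chi\big([G_\chi]\otimes\chi_*(\omega)\big)\tr(\xi),
\]
where $\chi_*(\omega)$ acts on $\Omega_\KK$ by left multiplication.
\end{lemma}

\begin{proof}
We may assume that $G=G_\chi$. The functor $P\mapsto L\otimes_RG(P)$ is tensor product
with a finite-dimensional right module $N$, which carries a commuting action of $C$.
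Filter $N$ by the powers of $\ker(C\otimes\KK\to\KK)$, and refine this to a composition
series. The series is $C$-stable, and $C$ acts through $\chi$ on each composition
factor. By (H3),
\[
\tr_L(\omega\cdot\xi)=\sum_{L'}[N:L']\;\chi_*(\omega)\wedge\tr_{L'}(\xi).
\]
Finally, $[N:L']=\dim_\KK L\otimes_RG(P_{L'})$ is the multiplicity of $P_L$ in
$G(P_{L'})$.
\end{proof}

\begin{lemma}\label{evaluation}
The operators $e_{i,a},f_{i,a},h_{i,a}$ define an action of $\bigoplus_{a\in Z}\g$ on
$V_\lambda$. Let $y\otimes\omega\in\fa$ act on $M_\lambda$ as
$\sum_ay_a\otimes\omega(z_a)$, where $y_a$ is $y$ in the $a$th summand. Then $\tr$
intertwines $\mathsf b_i(\omega)$ with $b_i(\omega)$, and $\mathsf h_i(\omega)$ with
$h^\imath_i(\omega)$.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{eigen} in degree zero. It shows that the action of $\g[x]$ on
$\HH_0(\cP)$ descends to $V_\lambda\otimes\KK$, with $e_i(x^r)$ acting as
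$\sum_ae_{i,a}z_a^r$, and similarly for $f_i(x^r)$ and $h_i(x^r)$. After extending
scalars, this action factors through
\[
\g\otimes\KK[x]\Big/\Big(\prod_a(x-z_a)\Big)\cong\bigoplus_a\g\otimes\KK .
\]
The Chevalley generators of the $a$th summand act as $e_{i,a},f_{i,a},h_{i,a}$. This
proves the first claim.

By Theorem~\ref{xi}, the dot on $B_i$ has eigenvalue $z_a$ on $F_{i,a}$ and $-z_a$ on
$E_{\tau i,a}$. Lemma~\ref{eigen} with $C=\kk[x]$ gives the claim about
$\mathsf b_i(\omega)$. For $\mathsf h_i(\omega)$, take $G$ to be the identity and
$C=\Gamma^\imath$. The eigenvalue of $h^\imath_{i,r}$ is
$\sum_a(c_{i,a}-(-1)^rc_{\tau i,a})z_a^r$. Its coefficients are integers, so its
differential is $\sum_a(c_{i,a}-(-1)^rc_{\tau i,a})\,d(z_a^r)$, as required.
\end{proof}

We also write $v_\lambda$ for the vector $\tr(v_\lambda)\in M_\lambda$.

\begin{lemma}\label{independent}
Acting on the vectors $v_\lambda$, for the dominant lifts $\lambda$ of $\kappa$, embeds
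$U(\fa^\theta)1_\kappa$ into $\prod_\lambda M_\lambda$.
\end{lemma}

\begin{proof}
By Corollary~\ref{faithful}, it suffices to take a non-zero
$u\in U(\n^-\otimes\Omega)\otimes\Sym(\h\otimes\Omega_+)$ and find $\lambda$ with
$uv_\lambda\neq0$. For $a\in Z_i$, the vector $v_\lambda$ is a highest weight vector of
fundamental weight $\varpi_i$ for the $a$th copy of $\g$. So the module it generates
over $\bigoplus_a\g$ maps onto the outer tensor product of the corresponding
fundamental modules. We may compute in that quotient.

Let $m$ be the PBW degree of $u$ in the first tensor factor. View its symbol as a
supersymmetric tensor in
$(\n^-\otimes\Omega)^{\otimes m}\otimes\Sym(\h\otimes\Omega_+)$. Fix root vectors
$f_\gamma$, and choose positive roots $\gamma_1,\dots,\gamma_m$ such that the
coefficient $\eta$ of $f_{\gamma_1}\otimes\cdots\otimes f_{\gamma_m}$ is non-zero. Then
$\eta$ is a polynomial differential form in variables $x_1,\dots,x_m$ and $h_{i,r}$,
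with $1\leq r\leq N$ for some $N$.

Take $\lambda$ with all $h_i(\lambda)\geq m+N$. Choose distinct indices
$a_k\in Z_{i_k}$ for $1\leq k\leq m$, where $\alpha_{i_k}$ occurs in $\gamma_k$. Then
$f_{\gamma_k}$ does not kill the highest weight vector of the factor $a_k$. Consider
the component of $uv_\lambda$ in which the weight of the factor $a_k$ has been lowered
by $\gamma_k$ for each $k$, and the other factors are unchanged. Terms of PBW degree
less than $m$ do not contribute, since they alter fewer than $m$ factors. So this
component is a non-zero vector tensored with the pullback of $\eta$ along
\[
x_k\mapsto z_{a_k},\qquad h_{i,r}\mapsto\sum_{a\in Z_i}z_a^r .
\]
These functions are algebraically independent. In characteristic zero, the pullback
of a non-zero form along them is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hhthm}]
Let $F$ be the free locally unital algebra on the stated generators. It has bigraded
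homomorphisms $\pi$ to $\dot U(\fa^\theta)$ and $\pi'$ to $\HH_*(\Ui)$, and $\pi$ is
onto. For $w\in F1_\kappa$, Lemma~\ref{evaluation} gives
\[
\tr(\pi'(w)v_\lambda)=\pi(w)v_\lambda .
\]
By Lemma~\ref{independent}, it follows that $\ker\pi'\subseteq\ker\pi$. We obtain a
surjective bigraded algebra homomorphism $\psi:\pi'(F)\to\dot U(\fa^\theta)$.

Let $Y^{\leq n}\subseteq\pi'(F)1_\kappa$ be the span of the classes of the monomials of
length at most $n$. Then $Y^{\leq n}\subseteq H_*^{\leq n}$ and
$\psi(Y^{\leq n})=U^{\leq n}$. With Lemma~\ref{bound}, this gives
\[
\dim U^{\leq n}\leq\dim Y^{\leq n}\leq\dim H_*^{\leq n}\leq\dim U^{\leq n}<\infty
\]
in each bidegree. Hence $Y^{\leq n}=H_*^{\leq n}$, and $\psi$ is injective on this space.
Taking the union over $n$, we conclude that $\pi'$ is onto and that $\psi$ is an
isomorphism.

By (H1), Connes' operator is a derivation of $\HH_*(\Ui)$. By (H2), it agrees with
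$1\otimes d$ on the generators. This proves the last assertion.
\end{proof}

We finish by returning to the nil-Brauer category $\NB_t$, for $t\in\{0,1\}$. Recall
from \cite[Sec.~2 and Th.~5.1]{BWWa} that the endomorphism algebra $\Gamma$ of its unit
object is generated by the coefficients of a series $\OO(u)$. The formula for the
image of $\OO(u)$ in \cite[Th.~4.2]{BWWa} shows that
\[
\OO(u)=\exp\Big(-2\sum_{r\text{ odd}}\frac{p_r}{r}u^{-r}\Big),\qquad
\text{where }p_r:=\tfrac12h^\imath_{r}.
\]
Thus $\Gamma=\kk[p_1,p_3,\dots]$. As $\NB_t$ is strictly pivotal, $\HH_0(\NB_t)$ acts on
$\Gamma$: the class of an endomorphism acts on $p$ by placing $p$ to its right and
closing the strings around $p$.

\begin{corollary}\label{nbcor}
The algebra $\HH_*(\NB_t)$ is the enveloping algebra of
$(\mathfrak{sl}_2\otimes\Omega)^\theta$. This Lie superalgebra is spanned by elements
$b(\omega)$ for $\omega\in\Omega$, and $h(\zeta)$ for $\zeta=-\sigma\zeta$, with brackets
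\[
[b(\omega),b(\eta)]=h\big(\sigma(\omega)\eta-\omega\sigma(\eta)\big),\qquad
[h(\zeta),b(\omega)]=-2b(\zeta\omega),\qquad[h(\zeta),h(\zeta')]=0 .
\]
On $\Gamma$, the element $h(x^r)$ acts as multiplication by $p_r$. The element $b(x^r)$
acts as the coefficient of $u^{-r}$ in
\[
\frac12-\frac{(-1)^t}2\exp\Big(-2\sum_{s\text{ odd}}\frac{p_s}{s}u^{-s}\Big)
\exp\Big(2\sum_{s\text{ odd}}u^s\frac{\partial}{\partial p_s}\Big).
\]
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{hhthm} in split rank one, where $\h^\theta=0$. The
brackets are computed in $\mathfrak{sl}_2\otimes\Omega$.

Our dot is the negative of the one in \cite{BWWa}, and a dot changes sign on passing
over a cap. So $b(x^r)p$ is a circle enclosing $p$ and carrying $y^r$, where $y$ is the
dot of \cite{BWWa} on the right-hand arc. By \cite[Th.~2.5]{BWWa}, moving $\OO(u)$ out
through this arc multiplies it by $\big(\frac{u-y}{u+y}\big)^2$. Equivalently, it
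replaces $p_s$ by $p_s+2y^s$. By the definition of $\OO(u)$, an empty circle carrying a
polynomial $g(y)$ equals the constant term of $\frac12g(u)\big(1-(-1)^t\OO(u)\big)$.
Taking $g(y)=y^rp(p_1+2y,\,p_3+2y^3,\dots)$ gives the formula.
\end{proof}

\end{document}
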